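\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}\newcommand{\fhi}{\varphi}\newcommand{\ome}{\omega}
\newcommand{\sig}{\sigma}\newcommand{\lam}{\lambda}\newcommand{\Lam}{\Lambda}
\newcommand{\al}{\alpha}\newcommand{\cI}{\mathcal I}\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}\newtheorem{oss}{Remark}
\numberwithin{equation}{section}

\title[Forced wave equations for almost every frequency]{Quasi-periodic solutions of completely resonant forced wave equations for almost every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct small classical quasi-periodic solutions of completely resonant, periodically forced wave equations on the circle, for every forcing frequency and almost every second frequency. Berti and Procesi obtained such solutions on a set of frequencies of measure zero. On a set of asymptotically full measure our solutions stay close to one fixed profile. If the forcing is even in time, solutions close to that profile also exist for almost every frequency in the gaps of this set.
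\end{abstract}
\maketitle

{\small Keywords: Nonlinear wave equation, quasi-periodic solutions, complete resonance, small divisors, Nash--Moser iteration.

MSC: 35L05, 35B15, 37K55.}

\section{Introduction}

This paper concerns small quasi-periodic solutions of
\begin{equation}\label{wave}
v_{tt}-v_{xx}+f(\ome_1t,v)=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $f(\fhi_1,v)=a_p(\fhi_1)v^p+O(v^{p+1})$ is $2\pi$-periodic in $\fhi_1$ and $p\ge3$ is odd. The forcing frequency $\ome_1>0$ is arbitrary: it may be rational, Diophantine or Liouville.

Berti and Procesi \cite{BP} found solutions of \eqref{wave} with two frequencies $\ome_1$ and $\ome_2=1+\eps$. Their Theorem A treats rational $\ome_1$ and nowhere vanishing $a_p$. Their Theorem B treats irrational $\ome_1$ and $a_p$ of nonzero mean. Both impose arithmetic conditions which remove the small divisors and confine $\eps$ to a set of measure zero. Quasi-periodic forcing was later considered in \cite{ML}.

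More is known for autonomous completely resonant equations. Periodic solutions exist for sets of frequencies of positive or asymptotically full measure \cite{GMP,BB1,BaB,BB2}, and quasi-periodic solutions were constructed in \cite{P,Ba,Y}. For forced equations with a potential, and most forcing frequencies, see \cite{BB3,WR}. The Cantor families obtained in this way have gaps, which come from the non-resonance conditions. The computations of \cite{FM} for the cubic string indicate that such gaps are accompanied by branches of solutions carrying an additional high mode.

We solve the small divisor problem for \eqref{wave}, and then pass from Cantor sets to sets of full measure.

\subsection{Main results}
As in \cite{BP} we set $v(t,x)=u(\ome_1t,\ome_2t+x)$, with $u$ defined on $\T^2$ and $\ome_2=1+\eps$. This gives
\begin{equation}\label{hull}
(\ome_1\partial_{\fhi_1}+\ome_2\partial_{\fhi_2})^2u-\partial_{\fhi_2}^2u+f(\fhi_1,u)=0 .
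\end{equation}
The linear part has symbol $-D_{l,j}$, where $D_{l,j}=(\ome_1l+\ome_2j)^2-j^2$. We write $\av{\cdot}$ for the mean and assume throughout:

\medskip
\noindent{\bf (H)} $f=\sum_{k\ge p}a_k(\fhi_1)u^k$ is real, $p\ge3$ is odd, $\sum_k|a_k|_{H^1(\T)}r^k<\infty$ for some $r>0$, $f$ is not independent of $\fhi_1$, and $\av{a_p}\ne0$.
\medskip

The hypotheses of either theorem of \cite{BP} imply (H). Let $\mathcal H_{\sig,\theta}$ be the space of real functions with
$$|u|_{\sig,\theta}=\sum_{l,j}|u_{l,j}|e^{\sig|j|}\max(1,|l|)^\theta<\infty .$$
We call a solution of \eqref{hull} \emph{regular} if it lies in some $\mathcal H_{\sig,\theta}$ with $\sig>0$, $\theta>2$, and its Fourier support is not contained in a line through the origin. If $\ome_2/\ome_1$ is irrational, a regular solution gives a classical solution of \eqref{wave} which is analytic in $x$ and has exactly two independent frequencies.

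Let $\bar q$ be the even solution of $-\bar q''=\bar q^{\,p}$ with minimal period $2\pi$ and $\bar q(0)>0$. Fix an integer $h\ge1$. If $\ome_1$ is irrational, put $q_h=\bar q(h\fhi_2)$. If $\ome_1$ is rational, we require $h\ge h_0(f,\ome_1)$ and put $q_h=q(\fhi_1,h\fhi_2)$, with $q$ from Lemma \ref{one}. In the latter case $q_h$ is a sum of two waves travelling in opposite directions, as in \cite{BP}. In Theorems \ref{T1} and \ref{T2},
$$\eps\av{a_p}>0,\qquad \delta=\big(h^2\eps(2+\eps)/\av{a_p}\big)^{1/(p-1)} .$$

\begin{thm}\label{T1}
Let $\ome_1>0$. There are $\bar\sig>0$, $\bar\theta>2$ and a set of values of $\eps$, of one-sided density one at $0$, for which \eqref{hull} has a regular solution with
$$|u-\delta q_h|_{\bar\sig,\bar\theta}=o(\delta)\qquad(\eps\to0).$$
If $\ome_1$ is rational or Diophantine, the part of $u$ with Fourier support in $\{l(\ome_1l+2j)\neq0\}$ is $O(|\eps|\delta)$ in the same norm.
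\end{thm}

\begin{thm}\label{T2}
Let $\ome_1>0$ and let $f$ be even in $\fhi_1$. For every $\kappa_0>0$ there is $\eps_0>0$ such that, for \emph{almost every} $\eps$ with $|\eps|<\eps_0$ and $\eps\av{a_p}>0$, equation \eqref{hull} has infinitely many regular solutions, distinct up to translations, with
$$|u-\delta q_h|_{0,0}\le\kappa_0\delta .$$
\end{thm}

If the wave vector of the leading term may depend on the frequency, no symmetry is needed and $\ome_2$ need not be close to $1$.

\begin{thm}\label{T3}
Let $\ome_1>0$ and $\kappa_0>0$. For every sufficiently small $\bar\delta>0$ and \emph{almost every} $\ome_2\in\R$, equation \eqref{hull} has infinitely many regular solutions, distinct up to translations, such that
$$|u-\delta\bar q(l_0\fhi_1+h\fhi_2)|_{0,0}\le\kappa_0\delta,\qquad
\delta=\big(D_{l_0,h}/\av{a_p}\big)^{1/(p-1)}\in[\bar\delta/2,2\bar\delta].$$
Here the integers $l_0,h$ depend on the solution.
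\end{thm}

\begin{oss}[Non-existence]
Theorem \ref{T3} is false with ``every $\ome_2$''. For a set of $\ome_2$ of Hausdorff dimension one, $u=0$ is an isolated solution; see Proposition \ref{nonex}.
\end{oss}

\begin{oss}
We do not know whether a classical solution close to $\delta q_h$ exists for every small $\eps$ of the right sign, nor whether Theorem \ref{T2} needs evenness. In Theorems \ref{T2} and \ref{T3} the width of analyticity is not uniform. All thresholds may depend on $\ome_1$.
\end{oss}

The three proofs start from the same rescaling. For $l_0\in\Z$ and $h\ge1$ put
$$\al=l_0+h\eps/\ome_1,\qquad b=2h/\ome_1,\qquad\beta=\al+b,\qquad \delta^{p-1}=\ome_1^2\al\beta/\av{a_p}.$$
With $u=\delta w(\fhi_1,l_0\fhi_1+h\fhi_2)$, equation \eqref{hull} becomes
\begin{equation}\label{main}
\Lam w=g(w):=\frac{f(\fhi_1,\delta w)}{\av{a_p}\delta^p}=a\,w^p+O(\delta),\qquad a:=\frac{a_p}{\av{a_p}} .
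\end{equation}
At the \emph{site} $s=(l,j)\in\Z^2$ the operator $\Lam$ has the eigenvalue
$$\lam_s=\frac{X(s)Y(s)}{\al\beta},\qquad X(s)=l+\al j,\quad Y(s)=l+\beta j .$$

Small divisors occur when $\lam_s$ is close to the mean of $g'(w)$. We treat them by a Newton scheme with separated singular sites, following Craig and Wayne \cite{CW}. The non-resonance conditions are stated in terms of this mean, as in Berti and Bolle \cite{BB1}. The use of a large $h$ to gain nondegeneracy appears in \cite{BaB}.

A gap is an interval of $\eps$ on which the mean is too close to some $\lam_s$. To prove Theorem \ref{T2} we move the mean by adding a small second wave of very high frequency. An explicit inequality, valid for all $p$, shows that the mean does move. The amplitude of the second wave is very sensitive to $\eps$, so it serves as a new parameter. In this way we solve the equation on a fixed proportion of \emph{every} interval of frequencies in a given dyadic range, and the Lebesgue density theorem gives full measure.

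Section \ref{S2} solves the bifurcation equations, and Section \ref{S3} sets up the iteration. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{S4}, and Theorem \ref{T2} in Section \ref{S5}. Two computations are deferred to the Appendix.

\section{The bifurcation equation}\label{S2}

The parameter $\al$ ranges over the interval $A$ with endpoints $\al_0$ and $2\al_0$, where $\al_0\av{a_p}>0$. We let $\tau:=|\al_0|b\to0$ in one of three regimes:
\begin{itemize}
\item[(I)] $b$ is fixed and irrational;
\item[(II)] $b$ is fixed, rational and at least $b_0=b_0(a,p)$;
\item[(III)] $b\to\infty$. Here ``$\tau$ small'' always means that $\tau$ and $1/b$ are small.
\end{itemize}
Let $Q=\{l=0\}$ in (I) and (III), and $Q=\{l(l+bj)=0\}$ in (II). For fixed $s\notin Q$ we have $|\lam_s|\to\infty$. On $Q$ we have $\lam_s=\lam^0_s(1+o(1))$ uniformly, where $\lam_s^0=j^2$ if $l=0$, and $\lam^0_s=-j^2$ if $l=-bj$.

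Put
$$d_0(s)=|j|+\log(1+|l|),\qquad |w|_\sig=\sum_s|w_s|e^{\sig d_0(s)} .$$
These are algebra norms, since $d_0$ is subadditive, and $|a_k|_{1/4}\le C|a_k|_{H^1}$. Regard $\bar q$ as a function of $\fhi_2$, and fix $0<\sig_*\le1/8$ with $|\bar q'|_{2\sig_*}<\infty$. We write $\Pi$ for Fourier projections, $[\lam]=1+|\lam|$, and $Pw=\av{w\bar q'}\bar q'$.

The linearized operators in this section have the form $\Lam^0+B$, where $B$ consists of $P$ and a projected multiplication operator. We call such an operator \emph{nondegenerate} if $[\Lam^0]^{-1}(\Lam^0+B)$ is invertible for the norm $|\cdot|_{2\sig_*}$. It is then also invertible on $\ell^1$, $\ell^2$ and $\ell^\infty$. Indeed, it is Fredholm of index zero on each of these spaces, its range is dense in $\ell^1$, and its kernel in $\ell^\infty$ lies in $\ell^1$ because $\sum[\lam^0_s]^{-1}<\infty$. By interpolation the inverse is bounded for $|\cdot|_\sig$, uniformly in $0\le\sig\le2\sig_*$.

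\subsection{One wave}

\begin{lem}\label{one}
There is $q$ with Fourier support in $Q$ and $|q|_{2\sig_*}<\infty$ such that
$$\Lam^0q=\Pi_Q(aq^p),\qquad Pq=0,\qquad m_0:=p\av{aq^{p-1}}>0,$$
and $\Lam^0+P-\Pi_Q\,paq^{p-1}$ is nondegenerate. In (I) and (III), $q=\bar q$. In (II), $|q-\bar q|_{2\sig_*}\to0$ as $b\to\infty$. If $a$ is even, then $q(-\fhi)=q(\fhi)$.
\end{lem}

\begin{proof}
Let $\mathcal A=-\partial_{\fhi_2}^2-p\bar q^{\,p-1}$. The solutions of $\mathcal Ay=0$ are spanned by $\bar q'$ and the non-periodic function $\fhi_2\bar q'+\frac2{p-1}\bar q$. So $\mathcal A+P$ is invertible on periodic functions. This settles (I) and (III).

In (II), a site of $Q$ with $l\neq0$ differs from every other site of $Q$ by at least $b$ in the first coordinate. The part of $a$ with frequencies $|l|\ge b$ tends to zero in $|\cdot|_{2\sig_*}$ as $b\to\infty$. Up to errors of that size, $\bar q$ solves $(\Lam^0+P)q=\Pi_Q(aq^p)$, and the linearization at $\bar q$ is
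$$(\mathcal A+P)\oplus\operatorname{diag}\big(-j^2-p\av{\bar q^{\,p-1}}\big).$$
For large $b$ the contraction principle gives a locally unique, nondegenerate solution near $\bar q$. Pairing the equation with $\partial_{\fhi_2}q$ gives $\av{q\bar q'}\av{\bar q'\partial_{\fhi_2}q}=0$, so $Pq=0$. Evenness follows from uniqueness.
\end{proof}

\subsection{Two waves}
Let $a$ be even, in regime (I) or (II). Consider $W=\tilde q(\fhi)+z(\psi)$ on $\T^2\times\T$, where $\tilde q$ and $z$ are even, $\tilde q$ has Fourier support in $Q$, and $\av z=0$. On $\T^3$ we use the weight $e^{\sig(d_0(\nu)+|k|)}$ for $(\nu,k)\in\Z^2\times\Z$. The bifurcation equation, with a parameter $\xi$, is
\begin{equation}\label{bif2}
\Lam^0\tilde q=\Pi_Q\av{aW^p}_\psi,\qquad -\xi z''=\av{aW^p}_\fhi-\av{aW^p}.
\end{equation}

\begin{lem}\label{two}
Let $b_0$ be large enough. For every $\kappa_0>0$ there are a nontrivial compact interval $\Xi$ and nondegenerate solutions $W_\xi$ of \eqref{bif2}, analytic in $\xi$ near $\Xi$, with the following properties on $\Xi$. We have $|W_\xi-q|_{2\sig_*}\le\kappa_0/2$, the first Fourier coefficient of $z$ does not vanish, and $m(\xi):=p\av{aW_\xi^{p-1}}$ satisfies
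$$\xi,\,m(\xi)\in[\tfrac34m_0,\tfrac54m_0],\qquad m'(\xi)>0 .$$
\end{lem}

\begin{proof}
At $W=q$ the linearization is the direct sum of the operator of Lemma \ref{one} and $\operatorname{diag}(\xi k^2-m_0)_{k\ge1}$. Note that $P=0$ on even functions. At $\xi=m_0$ the kernel is spanned by $\cos\psi$. The Lyapunov--Schmidt reduction gives an analytic equation $\varrho R(\varrho,\xi)=0$ for the coefficient $\varrho$ of $\cos\psi$, with $\partial_\xi R\neq0$. We obtain a branch parametrized by $\varrho$. By the symmetry $\psi\mapsto\psi+\pi$, along this branch
$$\xi=m_0+\tfrac12\xi_2\varrho^2+O(\varrho^4),\qquad m=m_0+\tfrac12m_2\varrho^2+O(\varrho^4).$$
We prove in the Appendix that
\begin{equation}\label{twist}
\xi_2<m_2<0 .
\end{equation}
For small $\varrho>0$ this gives $dm/d\xi>0$. It also gives $\partial_\varrho(\varrho R)=-\varrho\,\xi'(\varrho)\partial_\xi R\ne0$, which is nondegeneracy. Let $\Xi$ correspond to a compact interval of such $\varrho$.
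\end{proof}

\section{The Nash--Moser scheme}\label{S3}

We solve
$$F(w):=\Lam w-g(w)+Pw=0$$
near an approximate solution $w^0$. Let $\Delta_\gamma$ be the set of $\al\in A$ such that
$$|X(s)|,\,|Y(s)|\ge\gamma|\al_0|(1+|j|)^{-3}\qquad\text{for all }s\ne0 .$$
For $0<\gamma<1$, each $j\neq0$ excludes a measure at most $C(1+|\al_0j|)\gamma|\al_0|j^{-4}$. Hence
\begin{equation}\label{dio}
|A\setminus\Delta_\gamma|\le C\gamma|\al_0| .
\end{equation}
Measures of sets not known to be measurable are outer measures. We treat two settings together.

\medskip\noindent{\bf One wave.} Put $J=1$, $\cI=A$, $d=d_0$, $\cC=Q$, $w^0=q$ and $m=m_0$.

\medskip\noindent{\bf Two waves.} The regime is (I) or (II), $f$ is even in $\fhi_1$, and all functions are even. Let $s_*=(l_*,j_*)$ be primitive, with $J\le j_*<2J$ and $-l_*/j_*\in A$. Let $\cI=\cI(s_*)$ be the interval of $\al$ near $-l_*/j_*$ on which $\xi:=\lam_{s_*}\in\Xi$. There
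$$\al+l_*/j_*=\xi\al j_*^{-2}(1+o(1)).$$
So $\cI$ has length comparable to $|\al_0|J^{-2}$ and lies within $C|\al_0|J^{-2}$ of $-l_*/j_*$. We only use intervals $\cI\subset A$ that meet $\Delta_\gamma$. Put
$$w^0(\fhi)=W_\xi(\fhi,s_*\cdot\fhi),\quad m=m(\xi),\quad \cC=Q\cup\Z s_*,\quad d(s)=\min_{k\in\Z}\big(|k|+d_0(s-ks_*)\big).$$

From now on $|\cdot|_\sig$ is defined with the subadditive length $d$, so $|w^0|_{2\sig_*}\le C$ in both settings. Constants $c,C$ depend only on $f$, $\ome_1$, $\Xi$ and, in (I) and (II), on $b$. A statement holds \emph{eventually} if it holds, uniformly in $s_*$ and $\al\in\cI$, when $\tau$ is small and, with two waves, $J$ is large in terms of $\al_0$ and $\gamma$. The threshold for $\tau$ does not depend on $\gamma$. The symbol $o(1)$ refers to this limit.

We always have $|j|\le2Jd(s)$, and $|j|\le d(s)\le d_0(s)$ if $|j|\le J/2$. With two waves, bounded pairs $(\nu,k)$ give distinct sites for large $J$, and $d(\nu+ks_*)=d_0(\nu)+|k|$. Since $\cI$ meets $\Delta_\gamma$, a fixed $\nu\ne0$ has $X(\nu)$ bounded away from zero on $\cI$ as $J\to\infty$. Also $X(s_*)=O(1/J)$ and $Y(s_*)\ge bJ/2$. Therefore, at fixed $\al_0$ and $\gamma$,
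\begin{equation}\label{mixed}
|\lam_{\nu+ks_*}|\to\infty\quad\text{as }J\to\infty,\qquad\text{for fixed }\nu\ne0,\ k\ne0 .
\end{equation}

A dot denotes the derivative with respect to $\zeta=J^2\al/\al_0$. We have
\begin{equation}\label{der}
\al\partial_\al\lam_s=\frac{j(X+Y)}\beta-\Big(1+\frac\al\beta\Big)\lam_s,\qquad
|\dot\lam_s|\le C\,\frac{j^2+|\lam_s|}{J^2}.
\end{equation}
The inequality follows from $(X+Y)^2=b^2j^2+4\al\beta\lam_s$, and it also holds for nearby complex $\al$.

\subsection{The small divisors}

\begin{lem}\label{sep}
For every $K\ge1$ the following holds eventually. If $s\notin\cC$ and $|\lam_s|\le K$, then $|\lam_{s'}|>K$ whenever $0<d(s'-s)\le K$. In particular $d(s)>K$.
\end{lem}

\begin{proof}
Suppose $|\lam_{s'}|\le K$, where $s'-s=\nu+ks_*$ with $(\nu,k)\ne0$ bounded. With one wave, $k=0$.

\emph{Case $k=0$.} Argue along a sequence with $\tau\to0$ and $\nu$ fixed. Since $s\notin Q$, both $s$ and $s'$ tend to infinity. For each of them, one of the factors $X,Y$ tends to infinity and the other to zero. The small factor is the same for both, because $X(\nu)$ is bounded.

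If it is $X$, then $|j|\to\infty$ and $|X(s)|+|X(s')|\le CK|\al|/|j|$. So $X(\nu)=o(|\al|)$, which is impossible. If it is $Y$, then $Y(\nu)\to0$. This forces regime (II) and $Y(\nu)=\al j_\nu$ with $j_\nu\ne0$. But $Y(s)$ and $Y(s')$ are $o(|\al|)$, a contradiction.

\emph{Case $k\ne0$, $\nu=0$.} Write $\lam_{s'}=\lam_s+2kB+k^2\xi$. Since $s$ is not parallel to $s_*$,
$$B^2-\lam_s\xi=\Big(\frac{b\det(s,s_*)}{2\al\beta}\Big)^2\ge\frac c{\al_0^2}.$$
So $|\lam_{s'}|>K$ for small $\tau$.

\emph{Case $k\ne0$, $\nu\neq0$.} Let $J\to\infty$. One of the two sites, say $s_1$, has $|Y(s_1)|\ge cJ$, hence $X(s_1)=O(1/J)$. For the other one, $s_2$, the factor $X$ stays away from zero. So $Y(s_2)$ is bounded, and $s_2$ is bounded too. Then $s_1=\nu_1\pm ks_*$ with $\nu_1$ bounded and $X(\nu_1)=O(1/J)$, which forces $\nu_1=0$. Thus $s_1\in\Z s_*$ and $s_2=\mp\nu$. As $|\lam_\nu|\le K$, we have $\nu\in Q$ for small $\tau$. Both sites lie in $\cC$, a contradiction.

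The last assertion follows by taking $s'=0$.
\end{proof}

For $s\notin Q$ let $A_s=\{\al\in A:\ m_0/2\le\lam_s\le2m_0\}$. The set of \emph{singular sites} is
$$S=S(\al)=\{s\notin\cC:\ \al\in A_s\}.$$
If $\al\in A_s$ and $\tau$ is small, then $j\ne0$. Since $Y-X=bj$, the site has one of two types:
\begin{itemize}
\item[$(+)$] $|X(s)|\le C|\al_0/j|$, $\ Y(s)=bj(1+o(1))$, and $|j|\ge c/|\al_0|$ because $l\ne0$;
\item[$(-)$] $|Y(s)|\le C|\al_0/j|$, $\ X(s)=-bj(1+o(1))$.
\end{itemize}
The site $s_*$ has type $+$.

\begin{lem}\label{arith}
Let $\tau$ be small.
\begin{enumerate}
\item[(i)] If $\al\in A_s\cap A_{s'}$, and $s,s'$ are non-parallel sites of the same type with $|j|\le|j'|$, then $|j'/j|\ge c/|\al_0|$.
\item[(ii)] On $A_s$ we have $\al\partial_\al\lam_s=j^2(1+o(1))$ for type $+$, and $\al\partial_\al\lam_s\le-j^2/2$ for type $-$. The set $A_s$ is a union of boundedly many intervals, and $|A_s|\le C|\al_0|j^{-2}$.
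\item[(iii)] Given $j$ and an interval $I\subset A$, at most $C(1+|I||j|)$ of the sets $A_{(l,j)}$ meet $I$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use $b\le|X(s)Y(s')-X(s')Y(s)|\le Cb|\al_0||j'/j|$. Part (ii) follows from \eqref{der} and the fact that $\lam_s$ is a rational function of $\al$ of degree at most two. For (iii), note that $-l$ is within distance $1$ of $\al j$ or of $\beta j$.
\end{proof}

\subsection{The linearized operator outside the singular sites}
Let $\Pi^N$ be the projection on $\{d(s)\le N\}$. Put $V^0=pa(w^0)^{p-1}$, so that $|V^0|_{2\sig_*}\le C$. With two waves, the coefficient of $V^0$ at $\nu+ks_*$ tends to that of $paW_\xi^{p-1}$ at $(\nu,k)$. The same holds for $a(w^0)^p$ and for derivatives in $\xi$. We have
\begin{equation}\label{res}
\big|[\Lam]^{-1}F(\Pi^Nw^0)\big|_{\sig_*}\le Ce^{-\sig_*N}+o(1).
\end{equation}
To see this, note that $[\Lam]^{-1}F(w^0)$ is bounded in $|\cdot|_{2\sig_*}$, so it suffices to consider sites of bounded length. On $\cC$ the coefficients tend to zero by the bifurcation equation. Off $\cC$ they tend to zero because $[\lam_s]\to\infty$.

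\begin{lem}\label{reg}
Let $\kappa>0$. There is $N(\kappa)$ such that the following holds eventually. Let $N\ge N(\kappa)$, $y=\Pi^Ny$, $0\le\sig\le\sig_*$ and $|w-w^0|_\sig\le\kappa\le1$. Then
$$\|\Pi_{S^c}y\|\le C\big\|[\Lam]^{-1}\Pi_{S^c}\Pi^NF'(w)y\big\|+C\kappa\|y\| ,$$
where $\|\cdot\|$ is $|\cdot|_\sig$ or the norm of $\ell^2$ or $\ell^\infty$. The constant $C$ does not depend on $\kappa$.
\end{lem}

\begin{proof}
Since $|g'(w)-V^0|_\sig\le C\kappa+o(1)$, we may replace $F'(w)$ by $L=\Lam-V^0+P$. Put $\mathcal R=\|[\Lam]^{-1}\Pi_{S^c}\Pi^NLy\|$ and take a large $K$. Split $\Pi_{S^c}y=y_1+y_2+y_3$, where $y_1$ is supported in $\{|\lam_s|>K\}$, $y_2$ in the rest of $\cC$, and $y_3$ in the remaining sites. Dividing by $\lam_s$ gives
$$\|y_1\|\le2\mathcal R+C\|y\|/K .$$

By Lemma \ref{sep}, the distance from a site outside $\cC$ with $|\lam_s|\le K$ to any other site with $|\lam_{s'}|\le K$ tends to infinity. So the corresponding part of the matrix of $V^0$ has norm $o(1)$. Also $\av{V^0}=m+o(1)$, and $|\lam_s-m|\ge c[\lam_s]$ on the support of $y_3$. Hence
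$$\|y_3\|\le C(\mathcal R+\|y_1\|)+o(1)\|y\| .$$

On the finite set $\cC\cap\{|\lam_s|\le K\}$, which lies in $\{d\le N\}$ for large $N$, the matrix of $L$ differs by $o(1)$ from that of the nondegenerate operator of Lemma \ref{one} or \ref{two}. Apply that operator to $y_2$ and divide by $[\Lam^0]$. The components outside this finite set have norm at most $C\|y_2\|/K$. Nondegeneracy therefore gives
$$\|y_2\|\le C(\mathcal R+\|y_1\|)+(C/K+o(1))\|y\| .$$
Choose $K\ge1/\kappa$.
\end{proof}

From now on $\kappa$ is so small that the terms $C\kappa\|y\|$ can be absorbed.

\subsection{The iteration}
Put $N_n=n^2$ and $\Pi_n=\Pi^{N_n}$ for $n\ge n_0$. A level $n$ is \emph{marked} if some $s\in S$ has $N_{n-1}<d(s)\le N_{n+1}$. We give up analyticity only at marked levels: $\sig_{n_0}=\sig_*$ and
$$\sig_{n+1}=\sig_nN_{n-1}/N_{n+1}\ \text{ if $n$ is marked},\qquad\sig_{n+1}=\sig_n\ \text{ otherwise}.$$
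For $T\ge2$ define
$$Z(\al)=\sum_{s\notin Q,\ \al\in A_s,\ |j|>J/2}\max(T,|j|/J)^{-1/2}.$$
By Lemma \ref{arith}, $\int_AZ\le C|\al_0|\sum_{j>J/2}j^{-1}\max(T,j/J)^{-1/2}$. So
\begin{equation}\label{Zm}
|\{Z>1\}|\le C|\al_0|T^{-1/2}\log T .
\end{equation}
We always assume that $d(s)\ge T$ for all singular sites with $|j|>J/2$. With one wave this holds for small $\tau$, by Lemma \ref{sep}. With two waves it holds for large $J$, by \eqref{mixed}, so in that setting $T$ may be chosen after $\al_0$.

\begin{lem}\label{width}
If $\tau$ is small and $Z(\al)\le1$, then $\sig_n\ge cn^{-1/4}$ and $\sig_\infty:=\inf\sig_n>0$. With one wave, $\sig_\infty\ge c$.
\end{lem}

\begin{proof}
We have $\log(\sig_*/\sig_n)\le C\sum1/k$, summed over marked $k<n$. A site marks only levels within distance $1$ of $\sqrt{d(s)}$. So the sites with $|j|>J/2$ contribute at most $CZ$. With one wave there are no others.

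With two waves the other singular sites are finite in number and satisfy $|j|\le d(s)\le C|j|$. Since $\lam_{ks}=k^2\lam_s$, those on one line through the origin have $|j|$ within a factor $2$ of each other. The levels marked by one line thus contribute $O(1)$. By Lemma \ref{arith}(i), at most $C+C\log n/\log(1/|\al_0|)$ lines mark a level below $n$.
\end{proof}

Let $G_{n_0}=\cI\cap\Delta_\gamma\cap\{Z\le1\}$. Once $w_n$ is defined on $G_n$, we shall choose $G_{n+1}\subset G_n$ so that
\begin{equation}\label{inv}
\|L_n^{-1}\|_{\ell^1\to\ell^1}\le n^7\quad\text{on }G_{n+1},\qquad L_n:=\Pi_{n+1}F'(w_n)\Pi_{n+1}.
\end{equation}

\begin{pro}\label{iter}
Let $\kappa$ be small and let $n_0$ be large in terms of $\kappa$. Eventually, as long as \eqref{inv} holds, there are real functions $w_n=\Pi_nw_n$, defined for $\al\in G_n$, with
$$\Pi_nF(w_n)=0,\qquad|w_n-w^0|_{\sig_n}\le\kappa,\qquad|w_n-w_{n-1}|_0\le e^{-\sqrt n}.$$
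Here $w_{n_0-1}=w^0$. The map $\zeta\mapsto w_n-w^0\in\ell^1$ is $\kappa$-Lipschitz on $G_n$.
\end{pro}

\begin{proof}
Fix $\al$, and keep $S$ and the $\sig_n$ at their values for $\al$. We construct $w_n(\al')$ holomorphically on the complex disc $\mathcal D_n=\{|\zeta'-\zeta|<n^{-12}\}$. With $y_n=w_n-w_{n-1}$, we prove that on $\mathcal D_n$
\begin{equation}\label{ind}
|w_n(\al')-w^0(\al)|_{\sig_n}\le\kappa,\qquad|y_n|_0\le e^{-\sqrt n},\qquad|\Pi_Sy_n|_{\sig_n}\le e^{-\sqrt n}.
\end{equation}
By \eqref{der},
\begin{equation}\label{var}
|\lam_s(\al')-\lam_s(\al)|\le Cn^{-8}[\lam_s(\al)]\qquad\text{on $\mathcal D_n$, for }d(s)\le N_{n+1}.
\end{equation}

\emph{Step 1: the first approximation.} Eventually no singular site has $d(s)\le N_{n_0+1}$. By Lemma \ref{reg}, $[\Lam]^{-1}\Pi_{n_0}F'(\Pi_{n_0}w^0)\Pi_{n_0}$ then has a bounded inverse. By \eqref{var} this persists on $\mathcal D_{n_0}$. The proof of \eqref{res} applies to $w^0(\al')$ on this disc. The contraction principle gives a locally unique $w_{n_0}$ with $|w_{n_0}-w^0(\al')|_{\sig_*}\le e^{-\sqrt{n_0}}$.

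\emph{Step 2: the correction.} By \eqref{ind},
$$|\Pi_{n+1}F(w_n)|_0=|(\Pi_{n+1}-\Pi_n)(g(w_n)-Pw_n)|_0\le Ce^{-\sig_nN_n}.$$
The Schwarz lemma gives
\begin{equation}\label{sch}
|y_k(\al')-y_k(\al)|_0\le2k^{12}e^{-\sqrt k}|\zeta'-\zeta|\qquad\text{on }\mathcal D_k .
\end{equation}
Also \eqref{inv} implies $\|L_n^{-1}[\Lam]\|\le Cn^7$. By \eqref{var}, \eqref{sch} and a Neumann series, $\|L_n^{-1}\|\le2n^7$ on $\mathcal D_{n+1}$. The contraction principle gives $y_{n+1}$, unique in the ball of radius $n^{-8}$, with
$$|y_{n+1}|_0\le Cn^7e^{-\sig_nN_n}.$$
Whether or not $n$ is marked, every singular site with $d(s)\le N_{n+1}$ satisfies $\sig_{n+1}d(s)\le\sig_nN_{n-1}$. So, by Lemma \ref{width},
$$|y_{n+1}|_0+|\Pi_Sy_{n+1}|_{\sig_{n+1}}\le Cn^7e^{-\sig_n(2n-1)}\le e^{-\sqrt{n+1}} .$$

\emph{Step 3: the weighted bound.} Let $y=w_{n+1}(\al')-\Pi_{n+1}w^0(\al)$. Suppose that $\sig\le\sig_{n+1}$ and $|y|_\sig\le\kappa$. Expand the equation for $w_{n+1}$ around $\Pi_{n+1}w^0(\al)$, and use Lemma \ref{reg}, \eqref{res} and \eqref{var}. Since $\Pi_Sw^0=0$, we get
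$$|y|_\sig\le C\kappa^2+Cn_0^{-8}+o(1)+2\sum_{k\ge n_0}e^{-\sqrt k}\le\kappa/2 .$$
We have $|y|_0\le\kappa$, and $|y|_\sig$ is continuous in $\sig$. So $|y|_{\sig_{n+1}}\le\kappa/2$, which proves \eqref{ind} at level $n+1$.

\emph{Step 4: the Lipschitz bound.} Let $\al,\al'\in G_n$ and $k\le n$. If $\al'\in\mathcal D_k$, local uniqueness identifies the two constructions up to level $k$, so \eqref{sch} applies. Otherwise \eqref{sch} follows from $|y_k|_0\le e^{-\sqrt k}$. Now sum over $k$. Reality also follows from uniqueness.
\end{proof}

\begin{lem}\label{limit}
Assume, with two waves, that $\kappa_0$ is small. If $\al\in\bigcap G_n$, then $w=\lim w_n$ solves \eqref{main} and $|w-w^0|_{\sig_\infty}\le\kappa$. The corresponding $u$ is a regular solution.
\end{lem}

\begin{proof}
Clearly $F(w)=0$. We have $d_0\le C(s_*)d$. So for some $\sig>0$, both $w$ and $g(w)$ are summable with the weight $e^{\sig d_0}$. For $|l|\ge4(1+b)(1+|j|)$,
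\begin{equation}\label{ell}
|w_s|\le C\tau\,l^{-2}|g(w)_s| .
\end{equation}
At the other sites, the exponential decay in $j$ controls all powers of $l$. Hence $w\in\mathcal H_{\sig/2,2+\sig}$ and $u\in\mathcal H_{\sig/(4h),2+\sig}$.

Pairing $F(w)=0$ with $\partial_{\fhi_2}w$ gives $\av{w\bar q'}\av{w\bar q''}=0$. The second factor is nonzero, since $w$ is close to $\bar q$. So $Pw=0$.

The function $u$ depends on $\fhi_2$. Suppose $u=U(\nu\cdot\fhi)$. Then \eqref{hull} shows that $f(\fhi_1,c)$ is independent of $\fhi_1$ for all $c$ in the range of $U$, which is an interval. By analyticity this contradicts (H).
\end{proof}

\subsection{Isolated singular sites}
For a small $\eta>0$ and $j\neq0$ put
$$t_s=t(j)=\eta(1+\log|j|)^{-2}+\eta\big(1+\big|\log(|j|/J)\big|\big)^{-2}.$$
Uniformly in $J$,
\begin{equation}\label{tt}
\sum_{j\ge1}t(j)/j\le C\eta,\qquad t_s\ge c\eta(\log n)^{-2}\quad\text{if }d(s)\le N_{n+1}.
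\end{equation}
A singular site $s$ is \emph{isolated} if $|\lam_{s'}|\ge t_s^{-4}$ whenever $0<d(s'-s)\le t_s^{-1/4}$.

\begin{lem}\label{iso}
Fix $\eta$. There is $j_1(\gamma,\eta)$ such that eventually, for $\al\in\cI\cap\Delta_\gamma$, every singular site with $|j|\ge j_1$ is isolated.
\end{lem}

The proof is in the Appendix. We write $\mu_n=\av{g'(w_n)}$. The non-resonance condition at a singular site $s$ is
\begin{equation}\label{mel}
|\lam_s-\mu_k|\ge2t_s,\qquad\text{where }N_k<d(s)\le N_{k+1}.
\end{equation}
It is imposed in passing from $G_k$ to $G_{k+1}$.

\begin{lem}\label{site}
Let $\eta$ be small and $n_0$ large in terms of $\eta$. Let $s$ be isolated and satisfy \eqref{mel}. Then for $n\ge k$ and $y=\Pi_{n+1}y$,
$$|y_s|\le C\eta^{-1}(\log n)^2\|L_ny\|_{\ell^\infty}+\tfrac12\|y\|_{\ell^\infty}.$$
\end{lem}

\begin{proof}
By Proposition \ref{iter} and \eqref{tt}, $|\mu_n-\mu_k|\le t_s$. So $|\lam_s-\mu_n|\ge t_s$.

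Summing the increments shows that $w_n$ is bounded in the algebra with weight $(1+d)^{16}$. Hence so is $V=g'(w_n)$. In $\sum_{s'\ne s}V_{s-s'}y_{s'}$, the terms with $d(s-s')>t_s^{-1/4}$ therefore contribute at most $Ct_s^4\|y\|_{\ell^\infty}$. In the other terms, isolation gives
$$|y_{s'}|\le t_s^4\big(\|L_ny\|_{\ell^\infty}+C\|y\|_{\ell^\infty}\big).$$
The row $s$ of $L_n$ now yields $|y_s|\le Ct_s^{-1}\|L_ny\|_{\ell^\infty}+Ct_s^3\|y\|_{\ell^\infty}$. Finally $t_s\le2\eta$.
\end{proof}

\section{One wave: Theorems \ref{T1} and \ref{T3}}\label{S4}

\begin{pro}\label{P1}
There is $\sig>0$ with the following property in each of the three regimes. For every $\kappa>0$ and all sufficiently small $\tau$, outside a subset of $A$ of measure at most $\kappa|A|$, equation \eqref{main} has a solution with $|w-q|_\sig\le\kappa$. The corresponding $u$ is regular.
\end{pro}

\begin{proof}
Choose $\gamma$, $\eta$ and $1/T$ small in terms of $\kappa$, then $n_0$ large, then $\tau$ small. All singular sites are isolated for $\al\in\Delta_\gamma$. This follows from Lemma \ref{iso} if $|j|\ge j_1$, and from Lemma \ref{sep} if $|j|<j_1$.

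Define the sets $G_n$ by imposing \eqref{mel} at all singular sites. Lemmas \ref{reg} and \ref{site} bound $L_n^{-1}$ on $\ell^\infty$ by $C\eta^{-1}(\log n)^2$. Since $L_n$ is self-adjoint, the same bound holds on $\ell^1$. This is \eqref{inv}.

The function $\mu_k$ is $C\kappa$-Lipschitz in $\zeta$, whereas $|\dot\lam_s|\ge j^2/4$ on $A_s$. So \eqref{mel} removes a measure at most $C|\al_0|t_sj^{-2}$. By Lemma \ref{arith}(iii) and \eqref{tt}, the total is at most $C\eta|\al_0|$. Now use \eqref{dio}, \eqref{Zm} and Lemmas \ref{width} and \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $l_0=0$. Then we are in regime (I) or (II), and $\tau$ is comparable to $|\eps|$. Apply Proposition \ref{P1} on consecutive dyadic intervals $A$, letting $\kappa$ tend to zero slowly. The resulting set has density one.

The function $q$ has no modes in the region where \eqref{ell} applies. So $|w-q|_{\sig/2,2+\sig}\le C(\kappa+\tau)$. This proves the first estimate, with $\bar\sig=\sig/(4h)$ and $\bar\theta=2+\sig$.

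If $b$ is rational or Diophantine, then $|\lam_s|\ge c\tau^{-1}(1+|j|)^{-C}$ for $s\notin Q$ with $|j|\le(\log\tau)^2$. For larger $|j|$ we have $e^{-\sig|j|/4}\le\tau$. Together with \eqref{ell} and $\lam_sw_s=g(w)_s$, these bounds give $|w-\Pi_Qw|_{\sig/4,2+\sig}\le C\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\tau=|\av{a_p}|\bar\delta^{\,p-1}/\ome_1^2$. Use Proposition \ref{P1} in regime (III), with a small $\kappa\le\min(\kappa_0,1/2)$. It applies to every pair $(l_0,h)$ with $h$ large. The condition $\al\in A$ implies $\delta\in[\bar\delta/2,2\bar\delta]$. It places $\eps/\ome_1$ in an interval of length $\tau\ome_1/(2h^2)$, within $\tau\ome_1/h^2$ of $-l_0/h$. On at least half of this interval we obtain a solution of the required form.

Any interval $I$ contains at least $c|I|H^2$ reduced fractions with $H\le h<2H$ in its middle half, once $H$ is large. These fractions are $1/(4H^2)$-separated, so for small $\tau$ the associated intervals are disjoint.

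Fix $H_0$, and consider the set of $\eps/\ome_1$ for which there is no such solution with $h\ge H_0$. It occupies at most a proportion $1-c\tau$ of every interval. By the Lebesgue density theorem it is null.

So for almost every $\eps$ there are solutions with arbitrarily large $h$. Each has a Fourier coefficient of modulus at least $c\bar\delta$ at $(l_0,h)$. A single function has only finitely many such coefficients, so infinitely many of these solutions are distinct up to translations.
\end{proof}

\begin{pro}[Non-existence]\label{nonex}
Suppose that both numbers $(\ome_2\pm1)/\ome_1$ are badly approximable. Then $u=0$ is an isolated solution of \eqref{hull} in $\mathcal H_{0,0}$. For each $\ome_1$, these $\ome_2$ form a set of Hausdorff dimension one.
\end{pro}

\begin{proof}
For $j\ne0$, one of the factors $\ome_1l+(\ome_2\pm1)j$ has modulus at least $|j|$, and the other at least $c/|j|$. Hence $|D_s|\ge c$ for $s\neq0$. A small solution therefore satisfies $|u-\av u|_{0,0}\le C|u|_{0,0}^p$, and so $|u-\av u|_{0,0}\le C|\av u|^p$. The mean of \eqref{hull} then reads $\av{a_p}\av u^p(1+O(|\av u|))=0$. Thus $u=0$.

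By Schmidt's theorem \cite{S}, an intersection of translates of the set of badly approximable numbers, finite in number, has dimension one.
\end{proof}

\section{Two waves: Theorem \ref{T2}}\label{S5}

We now have to work inside arbitrarily short intervals of $\al$, with $\gamma$ arbitrarily small compared with $\al_0$. The singular sites with $|j|<j_1$ may then form long clusters, and they need not be isolated. We treat them by eigenvalue variation, a method used for instance in \cite{BB3}. In our case the monotonicity comes from the second wave.

\subsection{The low singular sites}
By Lemma \ref{arith}(ii), $1/3\le\dot\xi\le5$. So by Lemma \ref{two},
\begin{equation}\label{mdot}
c\le\dot m\le C\qquad\text{on }\cI .
\end{equation}

\begin{lem}\label{low}
Let $\kappa$ be small, $n_0$ large and $\tau$ small, in this order. Fix any $n_2$ and let $J$ be large. For $n_0\le n\le n_2$ we have $\|L_n^{-1}\|_{\ell^1\to\ell^1}\le n^6$ on $G_n$, outside a set of $\zeta$-measure at most $C\kappa^{-1}n^{-2}$.
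\end{lem}

\begin{proof}
Extend $w_n-w^0$ from $G_n$ to $\cI$: by continuity to the closure, linearly on the gaps, and constantly at the ends. Its $\ell^1$ norm and its Lipschitz constant remain at most $\kappa$. Thus $L_n$ is a Lipschitz family of symmetric matrices on a fixed space.

By \eqref{mixed}, the singular sites with $d(s)\le N_{n+1}$ have $|j|\le N_{n+1}$. So there are at most $Cn^2$ of them. Let $y$ be a unit vector of $\ell^2$ in the spectral subspace of $L_n$ for $[-\kappa,\kappa]$. Then $\|\Lam y\|_{\ell^2}\le C$, and Lemma \ref{reg} gives
\begin{equation}\label{conc}
\|\Pi_{S^c}y\|_{\ell^2}\le C\kappa .
\end{equation}
In particular $\Pi_S$ is injective on that subspace, which thus has dimension at most $Cn^2$.

We estimate $(\dot L_ny,y)=(\dot\Lam y,y)-(\dot Vy,y)$, where $V=g'(w_n)$. Write $s=\nu+ks_*$, with $(\nu,k)$ bounded in terms of $n_2$. If $k=0$, then $j^2/J^2\to0$. If $k\ne0$, then $s\notin S$ and $j^2/J^2\le9k^2\le C|\lam_s|$, by \eqref{mixed} or by $\lam_{ks_*}=k^2\xi$. Therefore \eqref{der} and \eqref{conc} give
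$$|(\dot\Lam y,y)|\le o(1)+C\|\Lam y\|_{\ell^2}\|\Pi_{S^c}y\|_{\ell^2}\le C\kappa .$$
Next, $|\dot V-\dot V^0|_0\le C\kappa$, $\ |\dot V^0|_{\sig_*}\le C$ and $\av{\dot V^0}=\dot m+o(1)$. By Lemma \ref{sep} the distances between singular sites tend to infinity. With \eqref{conc} this gives $(\dot Vy,y)=\dot m+O(\kappa)$.

For almost every $\zeta$, the derivative of an ordered eigenvalue $E$ equals $(\dot L_ny,y)$ for some unit eigenvector $y$. By \eqref{mdot},
$$-C\le\dot E\le-c\qquad\text{almost everywhere on }\{|E|\le\kappa\}.$$
So each ordered eigenvalue lies in $(-n^{-4},n^{-4})$ on a set of measure at most $Cn^{-4}$. If it enters that interval at all, it stays in $[-\kappa,\kappa]$ on a set of measure at least $c\kappa$. By the dimension bound, at most $Cn^2/\kappa$ eigenvalues do so.

Outside a set of measure $C\kappa^{-1}n^{-2}$ we thus have $\|L_n^{-1}\|_{\ell^2\to\ell^2}\le n^4$. There Lemma \ref{reg} gives, for all $y=\Pi_{n+1}y$,
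$$|y|_0\le C|L_ny|_0+2|\Pi_Sy|_0\le C|L_ny|_0+Cn\|y\|_{\ell^2}\le Cn^5|L_ny|_0 .\qedhere$$
\end{proof}

\subsection{Inversion at all levels}
Let $j_1$ be at least as large as in Lemma \ref{iso}. Choose a large $n_*>n_0$, independent of $J$, such that singular sites with $|j|<j_1$ have $d(s)\le N_{n_*-1}$. Put $n_2=n_*^2$. We define the sets $G_n$ by two requirements:
\begin{itemize}
\item the bound $\|L_n^{-1}\|_{\ell^1\to\ell^1}\le n^6$ for $n\le n_2$;
\item condition \eqref{mel} at all singular sites with $|j|\ge j_1$.
\end{itemize}

\begin{lem}\label{all}
With this choice, \eqref{inv} holds for every $n$.
\end{lem}

\begin{proof}
Let $n>n_2$. Some level $n_1\in[n_*,n_2]$ is unmarked. Otherwise $\sig_{n_2}\le C(n_*/n_2)^4$, contrary to Lemma \ref{width}.

Let $s$ be singular with $d(s)\le N_{n_1+1}$. Put $e_s=\cos(s\cdot\fhi)$, $\Gamma=L_{n_1}^{-1}e_s$ and $\sig=\sig_{n_1}$. By Lemma \ref{reg}, and since $n_1$ is unmarked,
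$$|\Gamma|_\sig\le2|\Pi_S\Gamma|_\sig\le2n_1^6e^{\sig N_{n_1-1}} .$$
It follows that
$$|L_n\Gamma-e_s|_0\le Cn_1^6\Big(e^{-4\sig n_1}+\sum_{k>n_1}e^{-\sqrt k}\Big)\le\frac12 .$$
Pairing with an even $y=\Pi_{n+1}y$, we get
$$|y_s|\le n_1^6\|L_ny\|_{\ell^\infty}+\tfrac12\|y\|_{\ell^\infty}.$$

All other singular sites have $|j|\ge j_1$, so Lemma \ref{site} applies to them. Lemma \ref{reg} applies to the sites outside $S$. Altogether,
$$\|y\|_{\ell^\infty}\le C\big(n_1^6+\eta^{-1}(\log n)^2\big)\|L_ny\|_{\ell^\infty}\le n^7\|L_ny\|_{\ell^\infty}.$$
Duality gives \eqref{inv}.
\end{proof}

\subsection{The measure estimate}
Let $I\subset A$ be an interval. Consider all $s_*$ for which $-l_*/j_*$ lies in the middle half of $I$. For large $J$ their number is comparable to $|I|J^2$. The fractions are $1/(4J^2)$-separated, so the intervals $\cI(s_*)\subset I$ are disjoint. Their union $U$ satisfies
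\begin{equation}\label{U}
|U|\ge c_1|\al_0||I| ,
\end{equation}
where $c_1>0$ is independent of $I$ and $\al_0$.

\begin{lem}\label{meas}
If $j_1\ge1/|I|$, the conditions \eqref{mel} remove from $U$ a measure at most $C\eta|\al_0||I|$.
\end{lem}

\begin{proof}
Fix $\cI=\cI(s_*)$ and $s\notin\cC$. On $G_k$ the function $\mu_k-m$ is $C\kappa$-Lipschitz in $\zeta$. We claim that on each interval of $A_s\cap\cI$
$$|\dot\lam_s-\dot m|\ge c\max(1,j^2/J^2).$$
For type $-$ this follows from $\dot\lam_s\le-j^2/(4J^2)$ and \eqref{mdot}. For type $+$, $\dot\lam_s$ is comparable to $j^2/J^2$. Lemma \ref{arith}(i), applied to $s$ and $s_*$, shows that $|j|/J$ is either at most $C|\al_0|$ or at least $c/|\al_0|$. The claim follows again from \eqref{mdot}.

Hence $s$ removes from $\cI$ a set of $\al$ of measure at most $C|\al_0|t_s/\max(J^2,j^2)$. By Lemma \ref{arith}(ii), $A_s$ meets at most $C(1+J^2/j^2)$ of the intervals $\cI(s_*)$. By Lemma \ref{arith}(iii) and \eqref{tt}, the total is at most
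$$C\sum_{j\ge j_1}|I|\,j\,\Big(1+\frac{J^2}{j^2}\Big)\frac{|\al_0|\,t(j)}{\max(J^2,j^2)}\le C|\al_0||I|\sum_{j\ge1}\frac{t(j)}j\le C\eta|\al_0||I| .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $l_0=0$. We may assume that $\kappa_0$ is small. Fix $\Xi$ by Lemma \ref{two}. Choose a small $\kappa\le\kappa_0/2$ such that the first Fourier coefficient of $z$ has modulus at least $2\kappa$ on $\Xi$.

Lemma \ref{low} removes from $U$ a measure at most $C|\al_0||I|/(\kappa n_0)$. Choose $\eta$, and then $n_0$, so that this loss and that of Lemma \ref{meas} are each at most $c_1|\al_0||I|/8$. Finally let $|\al_0|$ be small. None of these choices depends on $\gamma$ or $I$.

Fix $J_0$. Let $\mathcal E$ be the set of $\al\in A$ for which there is no solution $w$ of \eqref{main} with the following properties: $u$ is regular, $|w-q|_0\le\kappa_0$, and $|w_s|\ge\kappa$ at some site with $j\ge J_0$.

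Suppose that $|\mathcal E|>0$. By \eqref{dio}, $|\mathcal E\cap\Delta_\gamma|>0$ for some $\gamma$. By the Lebesgue density theorem there is an interval $I\subset A$ with
$$|\mathcal E\cap\Delta_\gamma\cap I|\ge(1-c_1|\al_0|/2)|I| .$$
Choose $T$ so that the bound \eqref{Zm} is at most $c_1|\al_0||I|/8$. Choose $j_1\ge\max(j_1(\gamma,\eta),1/|I|)$, then $n_*$, and last a large $J\ge J_0$. By \eqref{U},
$$|\mathcal E\cap\Delta_\gamma\cap U|\ge c_1|\al_0||I|/2 .$$
The three removed sets have total measure at most $3c_1|\al_0||I|/8$. So some $\al\in\mathcal E$ lies in $\bigcap G_n$ for one of the intervals $\cI(s_*)$. Lemma \ref{all}, Proposition \ref{iter} and Lemma \ref{limit} give a regular solution at this $\al$, with $|w-q|_0\le\kappa_0$ and $|w_{s_*}|\ge\kappa$. This contradicts the definition of $\mathcal E$.

Thus $\mathcal E$ is null for every $J_0$. As in the proof of Theorem \ref{T3}, almost every $\al\in A$ then carries infinitely many solutions which are distinct up to translations. Taking the union over dyadic intervals $A$ completes the proof.
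\end{proof}

\section{Appendix}

\begin{proof}[Proof of \eqref{twist}]
The numbers $\xi_2$ and $m_2$ are computed from $a$, $q$ and the inverse of the operator of Lemma \ref{one} by finitely many products, projections and divisions by multiples of $m_0$. In regime (II) they converge, as $b\to\infty$, to their values in regime (I). This follows from the proof of Lemma \ref{one}, since $\Pi_Q(ay)\to y$ for functions $y$ of $\fhi_2$ alone. It therefore suffices to treat (I), where $a$ may be replaced by its mean $1$ and $q=\bar q$.

Put $M_k=\av{q^k}$ and $\mathcal K=-\av{q^{p-2}\mathcal A^{-1}q^{p-2}}$, the inverse being taken on even functions. Since $q(\cdot+\pi)=-q$, we have $M_{p-2}=0$. Expanding \eqref{bif2} gives
$$z=\varrho\cos\psi+O(\varrho^3),\qquad\tilde q=q+\tfrac14p(p-1)\varrho^2\mathcal A^{-1}q^{p-2}+O(\varrho^4),$$
and then
\begin{align*}
m_2&=-\tfrac12p^2(p-1)^2\mathcal K+\tfrac12p(p-1)(p-2)M_{p-3},\\
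\xi_2&=-\tfrac12p^2(p-1)^2\mathcal K+\tfrac14p(p-1)(p-2)M_{p-3}.
\end{align*}
So $\xi_2<m_2$, and it remains to show that
\begin{equation}\label{goal}
p(p-1)\mathcal K>(p-2)M_{p-3}.
\end{equation}

Write $q^{p-2}=(M_{p-1}/M_{p+1})q^p+\chi$, so that $\av{\chi q}=0$. Put $\Theta=M_{p-1}^2/(M_{p+1}M_{p-3})$. Using $\mathcal Aq=-(p-1)q^p$, we find
$$\mathcal K=\frac{\Theta M_{p-3}}{p-1}-\av{\chi\mathcal A^{-1}\chi},\qquad\av{\chi^2q^{1-p}}=(1-\Theta)M_{p-3}.$$

Consider $-y''=\lam q^{p-1}y$ on even $\pi$-antiperiodic functions, that is, with $y'(0)=y(\pi/2)=0$. The first eigenfunction is $q$, with $\lam=1$. Let $E_0=q(0)^{p+1}$, so that $q'^2=2(E_0-q^{p+1})/(p+1)$. Direct differentiation shows that
$$y=q^{p+2}-\frac{2(p+2)}{3p+5}E_0\,q$$
is an eigenfunction with $\lam=3(p+2)$. It has exactly one zero in $(0,\pi/2)$, so it is the second one.

Expand $\chi q^{1-p}$ in these eigenfunctions, in $L^2(q^{p-1}d\fhi_2)$. The first coefficient vanishes, and $\mathcal Ay=(\lam-p)q^{p-1}y$ for each eigenfunction. Hence
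$$\av{\chi\mathcal A^{-1}\chi}\le\frac{(1-\Theta)M_{p-3}}{2p+6},$$
and so
\begin{equation}\label{almost}
\frac{p(p-1)\mathcal K}{M_{p-3}}\ge p-p(1-\Theta)\frac{3p+5}{2p+6}.
\end{equation}

For even $k$, $M_k$ is proportional to $q(0)^kB(\frac{k+1}{p+1},\frac12)$, where $B$ is the Beta function. Put $x_0=p/(p+1)$ and $x_1=2/(p+1)$. The product formula for the Gamma function gives
$$\Theta=\prod_{n\ge0}\frac{1-x_1^2/(x_0+n)^2}{1-x_1^2/(x_0+n+\frac12)^2}\ge1-\frac{x_1^2}{x_0^2}=1-\frac4{p^2},$$
because the numerator of index $n+1$ exceeds the denominator of index $n$. The right side of \eqref{almost} is therefore at least
$$p-\frac{2(3p+5)}{p(p+3)},$$
which exceeds $p-2$ since $p^2>5$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
Put $\rho=t_s^{-1/4}\le\eta^{-1/4}(1+\log|j|)^{1/2}$. For large $j_1$ we have $e^\rho\le|j|^{1/100}$. Let $s'=s+\nu+ks_*\ne s$ with $d_0(\nu)+|k|\le\rho$, where $k=0$ with one wave. We must show that $|\lam_{s'}|\ge\rho^{16}$.

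\emph{Case 1: $k=0$ or $|j|\ge J^{10}$.} Both coordinates of $s'-s$ are at most $|j|^{1/5}$ in modulus. Since $\al\in\Delta_\gamma$, the factor which is small at $s$ has modulus at least $c\gamma|\al_0||j|^{-3/5}$ at $s'$. The other factor has modulus at least $b|j|/4$. So $|\lam_{s'}|\ge c\gamma|j|^{2/5}\ge\rho^{16}$.

In the remaining cases $k\ne0$ and $|j|<J^{10}$. With $R=\min(|j|,J)$ we then have $e^\rho\le R^{1/10}$.

\emph{Case 2: $s$ has type $-$.} Then $|X(s')|\ge b|j|/4$ and $|Y(s')|\ge bJ/4$, which suffices.

\emph{Case 3: $s$ has type $+$.} Put $R_*=\max(|j|/J,J/|j|)$. By Lemma \ref{arith}(i), $R_*\ge c/|\al_0|$. By the definition of $t_s$, we have $\rho\le\eta^{-1/4}(1+\log R_*)^{1/2}$. So $\rho^{16}\le R_*^{1/2}$ for small $\tau$, independently of $\gamma$.

If $\nu=0$, then
$$\lam_{s'}=\lam_s+k^2\xi+k\Big(\lam_s\frac{Y(s_*)}{Y(s)}+\xi\frac{Y(s)}{Y(s_*)}\Big).$$
Hence $|\lam_{s'}|\ge cR_*-C\rho^2\ge\rho^{16}$.

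If $\nu\neq0$, then
$$|X(s')|\ge c\gamma|\al_0|R^{-3/10}-C|\al_0|R^{-9/10},\qquad|Y(s')|\ge cb\max(|j|,J).$$
Hence $|\lam_{s'}|\ge c\gamma|j|^{7/10}\ge\rho^{16}$ for large $j_1$ and $J$.
\end{proof}

\end{document}
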